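\documentclass[11pt, letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bd}{\partial}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{|#1|}

\title{Positive orbits of resonant contact vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cant and Uljarevi\'c showed that selective Floer cohomology detects positive orbits of a contact vector field whose dividing hypersurface is non-resonant. We treat arbitrary contact vector fields. The barcode is then supported on the periods of positive orbits and of neutral orbits, a type of orbit which is generically absent. As an application we settle their question about domains containing the prequantization of the unit ball. The non-resonance hypothesis can be deleted in dimension three, it cannot be deleted in any higher dimension, and the size of the ball is optimal in every dimension.
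\end{abstract}

\maketitle

\section{Introduction}

This paper determines what the selective Floer cohomology of \cite{CU} detects when nothing is assumed about the contact vector field.

Let $(Y,\xi)$ be the ideal boundary of a connected Liouville manifold $W$. Fix a contact form $\alpha$ with Reeb field $R$, and let $X$ be a contact vector field with Hamiltonian $h=\alpha(X)$. Let $\kappa$ be a \emph{saturated class}, i.e., the set of all loops in $Y$ which lie in prescribed free homotopy classes of $W$. Cant and Uljarevi\'c define a persistence module $Q(X;s;\kappa)$, $s\ge0$, by approximating $s\max(h,0)$ from above by positive Hamiltonians. One calls $X$ \emph{adapted} to $\Omega=\set{h\ge0}$ if zero is a regular value of $h$. In that case the colimit over $s$ depends only on $\Omega$, and is denoted $Q(\Omega;\kappa)$.

A closed orbit of $X$ is \emph{positive} if it lies in $\set{h>0}$. By \cite[Theorem 1.1]{CU}, the module changes only at periods of positive orbits, provided $X$ is \emph{non-resonant}. This means that zero is a regular value of $h$, and that some Reeb field is transverse to $\Sigma=\set{h=0}$ along all closed orbits in $\Sigma$ of class $\kappa$.

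Let us call a closed orbit of period $T>0$ \emph{neutral} if it lies in $\Sigma$ and the time-$T$ map of $X$ preserves $\alpha$ at the points of the orbit. Constant and multiply covered orbits are allowed. Our first result has no hypothesis on $\Sigma$.

\begin{theorem}\label{thm:barcode}
Let $X$ be any contact vector field and let $0\le s_0<s_1$. If no positive or neutral orbit in the class $\kappa$ has period in $[s_0,s_1]$, then the continuation map:
\[
Q(X;s_0;\kappa)\to Q(X;s_1;\kappa)
\]
is an isomorphism.
\end{theorem}

Taking $s_0=0$ and passing to the colimit gives:

\begin{theorem}\label{thm:main}
Let $X$ be any contact vector field adapted to $\Omega$. Suppose that the natural map $Q(X;0;\kappa)\to Q(\Omega;\kappa)$ is not an isomorphism; its domain is $H^*(W;\Z/2)$ if $\kappa$ contains the constant loops, and is zero otherwise. Then $X$ has a positive or neutral orbit in the class $\kappa$.
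\end{theorem}

A non-resonant vector field has no neutral orbits in $\kappa$, so these statements contain \cite[Theorems 1.1 and 1.2]{CU}. Moreover, neutral orbits are exceptional:

\begin{prop}\label{prop:generic}
For every $X$ and almost every $t\in\R$, the contact vector field $X+tR$ has no neutral orbits.
\end{prop}

The harder question is whether one can find a \emph{positive} orbit when neutral orbits are present. The answer depends on the dimension.

\subsection{The prequantization of a symplectic Darboux ball}

Give $\R/\Z\times\C^n$ the contact form $\alpha=d\theta+\lambda$, where $\lambda$ is the radial Liouville form, and write:
\[
r=\pi\abs{z}^2,\qquad \T(a)=\R/\Z\times\set{r\le a}.
\]
The \emph{degree} of a loop is the degree of its projection to $\R/\Z$. According to \cite[Theorem 1.3]{CU}, a non-resonant vector field adapted to a compact domain with $\T(1)$ in its interior has a positive orbit of degree one. In \cite[\S1.2]{CU} it is asked whether non-resonance, or the condition on $\T(1)$, can be relaxed. The next two theorems answer both questions.

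\begin{theorem}\label{thm:existence}
Let $X$ be a contact vector field on $\R/\Z\times\C^n$ such that $\set{h>0}$ is bounded and contains $\T(1)$.
\begin{enumerate}[label=(\alph*)]
\item If $n=1$, then $X$ has a positive orbit of degree one.
\item For every $n$, $X$ has a positive or neutral orbit of degree one, and $X-tR$ has a positive orbit of degree one for almost every small $t>0$.
\end{enumerate}
If $h>1-r/a$ on $\T(a)$ for some $a>1$, these orbits can be chosen with period at most $1$.
\end{theorem}

Zero need not be a regular value of $h$ here. The Hamiltonians $c(1-r/a')$, with $c>1$ and $a'>a$, show that the bound on the period is optimal.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $n\ge1$ there is a contact vector field adapted to $\T(1)$ with no positive orbits of any degree.
\item For every $n\ge2$ and every $a>1$ there is a contact vector field with no positive orbit of degree one, adapted to a compact domain which has $\T(a)$ in its interior and whose slices $\theta=\mathrm{const}$ are starshaped.
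\end{enumerate}
\end{theorem}

We will see that $Q(\T(1);\kappa)\ne0$ for a suitable $W$. Thus (a) also shows that the words ``or neutral'' cannot be removed from Theorems \ref{thm:barcode} and \ref{thm:main}, in any dimension $2n+1\ge3$. We do not know whether (b) can be strengthened to exclude positive orbits of all degrees.

\subsection{Positive orbits in dimension three}

Theorem \ref{thm:existence} comes from a general statement about classes which survive both shrinking and enlarging the positive region. Suppose that $c_1(TW)=0$ and that $\kappa$ is \emph{primitive}, i.e., it comes from a single free homotopy class of $W$ which contains no multiply covered loop. In \S\ref{sec:equivariant} we associate a graded vector space $E_*(u)$ to each continuous function $u\ge0$ on $Y$, in such a way that $E_*(sh^+)$ is the $S^1$-equivariant analogue of $Q(X;s;\kappa)$. Here $h^+=\max(h,0)$.

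\begin{theorem}\label{thm:three}
Suppose that $h_0<h<h_1$, where $h_0,h_1$ are continuous, and that the continuation map $E_d(h_0^+)\to E_d(h_1^+)$ is non-zero. Then $X$ has a positive or neutral orbit in the class $\kappa$ of period at most $1$. If $\dim Y=3$ and $d$ is odd, it has a positive orbit in the class $\kappa$ of period at most $1$.
\end{theorem}

The reason is that in dimension three the linearized return map of a neutral orbit is the identity. A nearby positive orbit of a perturbed vector field therefore has one of three Conley--Zehnder indices, and a small twist of the return map excludes either one of the two odd values. We choose the direction of the twist separately near each neutral orbit, so that the index $d$ never occurs.

\subsection{Comparison with earlier work}

The closest work is \cite{CU}, which builds on the selective symplectic homology of \cite{Ulj}. Our Lemma \ref{lem:compact} refines the compactness argument in \cite[Lemma 3.2]{CU}. That argument alone does not give Theorem \ref{thm:barcode}, because the cut-off slows down the flow near $\Sigma$, so a neutral orbit of period below $s_0$ can produce orbits of period in $[s_0,s_1]$. We avoid this by using two cut-offs at different scales.

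Neutral orbits consist of discriminant points in the sense of \cite{Giv}. The last assertion of Theorem \ref{thm:existence}(b) is a contact counterpart of the almost existence theorem; see \cite[Chapter 4]{HZ}. The example in Theorem \ref{thm:counter}(b) is modelled on Broughton's polynomial $x+x^2y$, whose level sets change topology although it has no critical point \cite{Bro}. For non-existence of closed orbits in the different setting of singular Reeb fields, see \cite{FMOP}.

\section{Neutral orbits}

\subsection{Conventions}

Write $X=hR+V$ with $V\in\xi$, and put $k=dh(R)$. Then $d\alpha(V,-)=k\alpha-dh$, so $dh(V)=0$. The flow $\varphi_t$ of $X$ satisfies:
\begin{equation}\label{eq:conformal}
\varphi_t^*\alpha=e^{g_t}\alpha,\qquad h\circ\varphi_t=e^{g_t}h,\qquad g_t=\int_0^tk\circ\varphi_\tau\,d\tau.
\end{equation}
The \emph{exponent} of a $T$-periodic orbit through $x$ is $g_T(x)$; it does not depend on $\alpha$. By \eqref{eq:conformal}, the positive and neutral orbits are exactly the closed orbits in $\set{h\ge0}$ with exponent zero. In the non-resonant case one can choose $\alpha$ so that $k$ has no zero on closed orbits in $\Sigma$ of class $\kappa$, so none of these is neutral.

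For a function $f:\R\to\R$, the Hamiltonian $f(h)$ generates:
\begin{equation}\label{eq:fh}
(f(h)-hf'(h))R+f'(h)X=f(h)R+f'(h)V.
\end{equation}
As in \cite{CU}, fix a smooth convex function $\mu$ equal to $1/2$ for $x\le0$ and to $x$ for $x\ge1$, and let $\mu_\delta(x)=\delta\mu(x/\delta)$. Then $\mu_\delta$ is non-decreasing in $\delta$, and:
\[
0\le\mu_\delta'\le1,\qquad \max(x,\delta/2)\le\mu_\delta(x)\le x^++\delta/2,\qquad 0\le\mu_\delta-x\mu_\delta'\le\delta/2.
\]

\subsection{Proof of Proposition \ref{prop:generic}}

Let $\psi(x,T,t)$ be the time-$T$ map of $X+tR$ applied to $x$. Call $(x,T,t)$ neutral if $x$ lies on a neutral orbit of $X+tR$ of period $T$. Near a neutral triple, use a chart of $Y$ to define:
\[
A(x,T,t)=\alpha_x(\psi(x,T,t)-x).
\]
Where $\psi(x,T,t)=x$ we have $A=0$ and, by variation of constants:
\[
dA=(e^{g_T}-1)\alpha+(h+t)\,dT+\Big(\int_0^Te^{g_T-g_\tau}d\tau\Big)dt,
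\]
with $g$ computed for $X+tR$. At a neutral triple $dA$ is thus a positive multiple of $dt$. Hence $\set{A=0}$ is locally a smooth hypersurface, and the nearby neutral triples are critical points of $t$ on it. Countably many such hypersurfaces cover all neutral triples, and Sard's theorem completes the proof.\qed

\subsection{A compactness statement}

\begin{lemma}\label{lem:compact}
Let $f_j$ be smooth functions such that $0\le f_j'\le C$, and such that $f_j(x)-xf_j'(x)$ is non-negative and tends uniformly to zero. Let $\gamma_j$ be a $1$-periodic orbit of $f_j(h)$ in the class $\kappa$ which meets $\set{h\ge0}$ and on which $f_j(h)>0$. If $\kappa$ contains the constant loops, assume that zero is a regular value of $h$. Then a subsequence of $\gamma_j$ converges uniformly to a reparametrized positive or neutral orbit of $X$ in the class $\kappa$, of period:
\[
T=\lim_j\int_0^1f_j'(h(\gamma_j(t)))\,dt>0.
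\]
\end{lemma}

\begin{proof}
By \eqref{eq:fh}, $\gamma_j'=a_jR+b_jX$, where $0\le a_j\to0$ and $b_j=f_j'(h(\gamma_j))$. Along a subsequence, $\gamma_j\to\gamma$ uniformly and $b_j\to b$ weak-$*$ in $L^\infty$. Then $\gamma'=bX(\gamma)$, so $\gamma$ is a closed loop which follows the flow of $X$ for the time $T=\int b$. It meets the invariant set $\set{h\ge0}$, hence lies in it. We also have:
\[
\frac{d}{dt}\log f_j(h(\gamma_j))=b_j\,k(\gamma_j).
\]
Integrating and passing to the limit gives $\int b\,k(\gamma)=0$, so the exponent vanishes.

Suppose that $T=0$. Then $\gamma$ is a point $x$, so $\kappa$ contains the constant loops and zero is a regular value. We find a function $u$ near $x$ which strictly increases along $\gamma_j$ for large $j$, which is absurd. If $h(x)>0$, take $du_x=\alpha_x$, so that $du(R)>0$ and $du(X)>0$ near $x$. If $h(x)=0$, use instead $\gamma_j'=f_j(h)R+b_jV$. When $V(x)\ne0$, choose $u$ with $du(R)>0$ and $du(V)>0$. When $V(x)=0$ we have $k(x)\ne0$, and one of $u=\pm h$ works because $dh(V)=0$.
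\end{proof}

\begin{cor}\label{cor:cutoff}
Suppose that $\kappa$ contains no constant loops and no neutral orbit of period at most $1$. For small $\delta$, every orbit of $\mu_\delta(h)$ in the class $\kappa$ with period at most $1$ lies in $\set{h>\delta}$, where $\mu_\delta(h)=h$.
\end{cor}

\begin{proof}
In $\set{h<0}$ the vector field is $(\delta/2)R$, which has no orbits of period at most $1$ for small $\delta$. So a sequence of counterexamples, with periods $T_j\le1$ and $\delta_j\to0$, meets both $\set{h\ge0}$ and $\set{h\le\delta_j}$. Lemma \ref{lem:compact} for $f_j=T_j\mu_{\delta_j}$ then produces a neutral orbit of period at most $1$.
\end{proof}

\section{Selective Floer cohomology without non-resonance}

\subsection{Floer cohomology of positive Hamiltonians}

A smooth function $K>0$ on $Y$ generates the Reeb flow of $\alpha/K$. Call $K$ \emph{admissible} if it has no $1$-periodic orbit; almost every multiple of $K$ is admissible. We use the following facts.
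\begin{enumerate}[label=(F\arabic*)]
\item An admissible $K$ has a Floer cohomology $HF(K;\kappa)$, with functorial continuation maps for $K\le K'$; see \cite{MU}.
\item If $K_\sigma$, $\sigma\in[0,1]$, is a smooth non-decreasing family with admissible ends, and no $K_\sigma$ has a $1$-periodic orbit in $\kappa$, then the continuation map is an isomorphism; see \cite[Theorem 1.3]{UZ}, and \cite[\S3.1.7]{CU} for the refinement by $\kappa$.
\end{enumerate}
The Hamiltonians used in \cite{CU} to define $Q$ are cofinal among the admissible $K>sh^+$. Therefore:
\begin{equation}\label{eq:Q}
Q(X;s;\kappa)=\varprojlim_{K>sh^+}HF(K;\kappa).
\end{equation}
Any sequence of admissible $K_j>sh^+$ converging uniformly to $sh^+$ has a decreasing subsequence, and this subsequence computes the limit.

\subsection{Proof of Theorem \ref{thm:barcode}}

A critical point of $h$ in $\Sigma$ is a constant neutral orbit of every period. So if $\kappa$ contains the constant loops, our hypothesis forces zero to be a regular value.

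For $0<\eta<1$ and $\sigma\in[0,1]$, put:
\[
f_\sigma(x)=s_0x+\eta+\sigma\big(\mu_\eta((s_1-s_0)x)-\eta/2\big).
\]
This family is non-decreasing in $\sigma$, is independent of $\sigma$ for $x\le0$, and satisfies:
\[
s_0\le f_\sigma'\le s_1,\qquad \eta/2\le f_\sigma-xf_\sigma'\le\eta,\qquad f_1(x)\ge s_1x+\eta/2.
\]
Let $L=2s_1\max\abs{k}$ and $\epsilon=\eta e^{-L}/2$, and define:
\[
K_\sigma=c\,\mu_\epsilon(f_\sigma(h)),
\]
where $c\in[1,1+\eta]$ makes $K_0$ and $K_1$ admissible.

We claim that for small $\eta$ no $K_\sigma$ has a $1$-periodic orbit $\gamma$ in the class $\kappa$. If $\gamma$ stays in $\set{h<0}$, it is an orbit of $K_0$, contrary to admissibility. Otherwise $K_\sigma\ge c\eta$ at some point of $\gamma$. The derivative of $\log K_\sigma$ along $\gamma$ is $dK_\sigma(R)$, which is bounded by $L$ in absolute value. Thus $K_\sigma\ge2c\epsilon$ on all of $\gamma$, and so $K_\sigma=cf_\sigma(h)$ near $\gamma$. If such orbits existed for a sequence $\eta\to0$, Lemma \ref{lem:compact} would give a positive or neutral orbit in $\kappa$ with period in $[s_0,s_1]$. This proves the claim.

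By (F2), $HF(K_0;\kappa)\to HF(K_1;\kappa)$ is an isomorphism for small $\eta$. For $i=0,1$ we have $K_i>s_ih^+$, and $K_i\to s_ih^+$ uniformly as $\eta\to0$. Choose $\eta_j\to0$ so that both sequences decrease. By (F1) and \eqref{eq:Q}, the map in the theorem is the inverse limit of these isomorphisms.\qed

\subsection{The equivariant invariant}\label{sec:equivariant}

Now suppose that $\kappa$ is primitive and $c_1(TW)=0$, and trivialize $\det_\C TW$ to define Conley--Zehnder indices. Call $K>0$ \emph{non-degenerate} if $\alpha/K$ is; this is a $C^\infty$-generic condition. For such $K$, let $CH_*(K)$ be the positive $S^1$-equivariant symplectic homology over $\Q$, in action at most $1$ and in the class $\kappa$, of the starshaped domain in $W$ with boundary form $\alpha/K$. It has the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item For $K<K'$ there are functorial transfer maps $CH_*(K)\to CH_*(K')$. For $s>1$, the map $CH_*(K)\to CH_*(sK)$ is an isomorphism if $K$ has no orbit in $\kappa$ with period in $[1,s]$.
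\item $CH_*(K)$ is the homology of a complex freely generated by the orbits of $K$ in the class $\kappa$ with period at most $1$, graded by the Conley--Zehnder index.
\end{enumerate}
See \cite[Theorem 4.12, Lemmas 4.15 and 4.16]{Gutt}, \cite[Proposition 3.1]{GH}, and \cite[\S2, Lemma 2.1]{GU}. The complexes and maps in these references count cylinders in $W$, so they split according to free homotopy classes. All orbits in $\kappa$ are simple, so there are no bad orbits.

For continuous $u\ge0$, define:
\[
E_*(u)=\varprojlim_{K>u}CH_*(K),
\]
the limit being over non-degenerate $K$. There are functorial continuation maps $E_*(u)\to E_*(u')$ for $u\le u'$.

\begin{lemma}\label{lem:stable}
If a smooth $K>0$ has no $1$-periodic orbit in $\kappa$, then $E_*(K)\simeq CH_*(K')$ for all non-degenerate $K'>K$ sufficiently $C^2$-close to $K$. Moreover, the analogue of (F2) holds for $E_*$, without the admissibility assumption.
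\end{lemma}

\begin{proof}
There is $\epsilon>0$ such that no function $C^2$-close to $K$ has an orbit in $\kappa$ with period in $[e^{-\epsilon},e^{\epsilon}]$. If $K'<K''$ are non-degenerate and close enough to $K$, then:
\[
e^{-\epsilon}K''<K'<K''<e^{\epsilon}K'.
\]
By (E1), both compositions of two consecutive transfer maps are isomorphisms, hence so is $CH_*(K')\to CH_*(K'')$. This gives the first assertion. The second follows by dividing the family into short pieces.
\end{proof}

\section{Positive orbits in dimension three}

Until \S\ref{sec:proof-three} we assume that $\dim Y=3$ and that $\kappa$ is as in \S\ref{sec:equivariant}. The trivialization of $\det_\C TW$ trivializes $\xi$.

\subsection{Winding numbers}

Consider a closed orbit of a contact vector field, and a non-zero vector $v\in\xi$ at its initial point. Let $\Delta(v)\in\R$ be the number of turns which $v$ makes under the linearized flow during one period. A non-degenerate Reeb orbit has Conley--Zehnder index $2m+1$ if and only if:
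\begin{equation}\label{eq:CZ}
m<\Delta(v)<m+1\quad\text{for every }v;
\end{equation}
see \cite[Appendix]{HWZ}.

\begin{lemma}\label{lem:twist}
Suppose that $X$ has no positive orbit in $\kappa$ of period at most $1$, and let $m\in\Z$. There are Hamiltonians $\tilde h$, arbitrarily $C^1$-close to $h$, such that among their orbits in $\kappa$ of period at most $1$:
\begin{enumerate}[label=(\roman*)]
\item none is neutral;
\item every positive one carries a vector $v$ with $\Delta(v)\notin[m,m+1]$.
\end{enumerate}
\end{lemma}

The proof occupies the next three subsections. The statement does not depend on $\alpha$, so we are free to change the contact form.

\subsection{A cross-section for the neutral orbits}

Let $N$ be the union of the neutral orbits in $\kappa$ of period at most $1$. It is compact, and if it is empty we take $\tilde h=h$. Since $\kappa$ is primitive, these orbits are simple and their period $T$ is a continuous function on $N$. On $N$ we have $X=V\ne0$, so $dh|_\xi\ne0$.

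The winding number $\mathrm{rot}$ of $V\in\xi$ along the orbits is a locally constant integer on $N$. Thus $N$ is the disjoint union of the compact sets:
\[
N_+=\set{\mathrm{rot}\ge m+1},\qquad N_-=\set{\mathrm{rot}\le m}.
\]

Rescaling time by $T$ gives a free circle action on $N$. A small disc transverse to $X$ meets each nearby orbit of $N$ once, and meets $N$ in a subset of the smooth curve $\set{h=0}$. So $N$ is a principal circle bundle over a compact metric space of covering dimension at most one, and such a bundle is trivial. By extension and smoothing, we get a smooth map $\theta$ from a neighborhood of $N$ to $\R/\Z$ with degree one on each orbit of $N$. Following \cite{Sch}, we average it:
\[
\vartheta=\theta+\frac1L\int_0^L\!\!\int_0^td\theta(X)\circ\varphi_\tau\,d\tau\,dt,\qquad d\vartheta(X)=\frac1L\int_0^Ld\theta(X)\circ\varphi_t\,dt.
\]
As $L\to\infty$, $d\vartheta(X)$ tends to $1/T$ uniformly on $N$. Fix a large $L$. Near $N$, the set $S=\set{\vartheta=0}$ is then a surface transverse to $X$, and it meets each orbit of $N$ exactly once.

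Near $N\cap S$, the line field $\xi\cap TS$ is transverse to the curve $S\cap\Sigma$, because $dh(X)=0$ and $dh|_\xi\ne0$ on $N$. Choose a coordinate $z$ on this curve, circle-valued on closed components, and extend it to be constant along the line field. For the right choice of sign, $\alpha|_S=f\,dz$ with $f>0$. Put $p=h/f$ on $S$, and let $q$ be the flow time from $S$. After shrinking $S$ we obtain a flow box with coordinates $(q,p,z)$, where $q\in[0,q_0]$ and $X=\bd_q$. As $X$ preserves $\xi$, we may change the contact form so that, in the box:
\[
\alpha=dz+p\,dq,\qquad h=p.
\]

Near $N\cap S$ let $\Phi=(p',z')$ be the return map, $T$ the return time, and $g=g_T$. By \eqref{eq:conformal}, $p'=e^gp$ and $\Phi^*dz=e^g(dz+p\,dT)$. That is:
\begin{equation}\label{eq:return}
\bd_pz'=p\,e^g\,\bd_pT,\qquad \bd_zz'=e^g(1+p\,\bd_zT).
\end{equation}

\subsection{Twisting the return map}

Fix $A>2\sup\abs{\bd_pT}$, shrinking the domain of $\Phi$ so that this is finite. Fix a smooth non-increasing function $\beta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\eta\le b$, let $P$ be the function with:
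\[
P''(x)=A\beta((x-b)/\eta),\qquad P(x)=0\text{ for }x\ge b+\eta.
\]
Multiply it by $\beta(-x/b)$, which changes nothing for $x\ge0$. Then $P$ is supported in $[-b,2b]$. Uniformly in $\eta$, it is bounded in $C^2$ and tends to zero in $C^1$ as $b\to0$.

Let $\chi(q)$ be supported in $(0,q_0)$ and have integral $1$. Let $\rho(z)$ have compact support and equal $\pm1$ near $N_\pm\cap S$. For small $b$, define $\tilde h=h$ outside the box, and define $\tilde h$ in the box by:
\[
p=\tilde h-\chi(q)\rho(z)P(\tilde h).
\]
Then $\tilde h$ is bounded in $C^2$, and $\tilde h\to h$ in $C^1$ as $b\to0$. Tildes will denote the objects associated with $\tilde h$.

As $b\to0$, the positive or neutral orbits of $\tilde X$ in $\kappa$ with period at most $1$ subconverge to closed orbits of $X$ in $\set{h\ge0}$ with exponent zero. By hypothesis the limits lie in $N$. So for small $b$, and all $\eta$, each such orbit is close to an orbit in $N_+$ or $N_-$. It crosses $S$ once, and passes once through the box, in a region where $\rho=\pm1$ is constant.

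In this region $\tilde h$ is independent of $z$. Thus $\tilde k=0=k$, and the equations of motion are:
\[
\dot q=\bd_p\tilde h,\qquad \dot p=-\bd_q\tilde h,\qquad \dot z=\tilde h-p\,\bd_p\tilde h.
\]
The value $x$ of $\tilde h$ is conserved, and $p=x-\chi\rho P(x)$ gives:
\[
\frac{dt}{dq}=1-\chi\rho P'(x),\qquad \frac{dz}{dq}=\chi\rho\,u(x),\qquad\text{where }u=P-xP'.
\]
Hence our orbit corresponds to a fixed point $(p,z)$, with $p\ge0$, of:
\[
\tilde\Phi(p,z)=\Phi(p,z+\rho\,u(p)).
\]
Write $\tilde z'$ for the second component of $\tilde\Phi$. Since $u'=-xP''$, \eqref{eq:return} yields:
\begin{equation}\label{eq:twist}
-\frac{\bd_p\tilde z'}{p}=e^g\big(\rho A(1+p\,\bd_zT)-\bd_pT\big)\qquad\text{for }0<p<b.
\end{equation}
For small $b$, this has the sign of $\rho$.

\subsection{Proof of Lemma \ref{lem:twist}}

There are three cases. The first only requires $b$ to be small, uniformly in $\eta$. In the other two, $b$ is fixed and we choose $\eta$.

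\emph{Case $0<p<b$.} Let $v(t)=d\tilde\varphi_t(\bd_p)\in\xi$, and let $\tilde T$ be the period. Differentiating \eqref{eq:conformal} gives:
\[
d\tilde h(v(t))=e^{\tilde g_t}(1+p\,d\tilde g_t(\bd_p)).
\]
The derivative $d\tilde g_t$ is uniformly bounded, because $\tilde k=k$ near the orbit and $\tilde h$ is bounded in $C^2$. So $d\tilde h(v(t))>0$ for small $b$, and $v(t)$ never crosses the line spanned by $\tilde V$. The vector $\tilde V$ is uniformly close to $V$, so it winds $\mathrm{rot}$ times. Consequently:
\[
\Delta(\bd_p)=\mathrm{rot}+\tau,
\]
where $\abs{\tau}<1/2$ and $\tau$ has the sign of $d\alpha(v(0),v(\tilde T))$.

Now $v(\tilde T)$ lies in $\xi$ and agrees with $d\tilde\Phi(\bd_p)$ modulo $\bd_q$. Therefore:
\[
d\alpha(v(0),v(\tilde T))=dq(v(\tilde T))=-\bd_p\tilde z'/p.
\]
By \eqref{eq:twist}, $\tau$ has the sign of $\rho$. Thus $\Delta(\bd_p)>m+1$ near $N_+$, and $\Delta(\bd_p)<m$ near $N_-$.

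\emph{Case $p\ge b$.} On $[b,\infty)$, both $u$ and $P'$ tend uniformly to zero as $\eta\to0$. If this case occurred for a sequence $\eta\to0$, the limit would be a fixed point of $\Phi$ with $p\ge b$ and return time at most $1$. This is a positive orbit of $X$ in $\kappa$, which is excluded. So this case does not occur for small $\eta$.

\emph{Case $p=0$.} The orbit is neutral. Put $\psi(y)=z'(0,y)$ and $y=z+\rho P(0)$. The fixed point equation is $\psi(y)-y=-\rho P(0)$. The exponent is $g(0,y)=0$, so $\psi'(y)=1$ by \eqref{eq:return}. Thus one of $\pm P(0)$ is a critical value of $\psi(y)-y$. But $P(0)=\int_0^\infty xP''(x)\,dx$ is continuous and strictly increasing in $\eta$. By Sard's theorem there are arbitrarily small $\eta$ for which this case does not occur.\qed

\subsection{Proof of Theorem \ref{thm:three}}\label{sec:proof-three}

By hypothesis there is a non-degenerate $K_1>h_1^+$ such that $E_d(h_0^+)\to CH_d(K_1)$ is non-zero. This map factors through $CH_d(K)$ for every non-degenerate $K$ with $h_0^+<K<K_1$. By (E2):
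\begin{enumerate}[label=($\ast$)]
\item every such $K$ has an orbit in $\kappa$ of index $d$ and period at most $1$.
\end{enumerate}
If $h_0<\tilde h<h_1$ and $\delta$ is small, then $h_0^+<\mu_\delta(\tilde h)<K_1$. So ($\ast$) applies to a sequence of non-degenerate functions converging to $\mu_\delta(\tilde h)$ in $C^\infty$. Their orbits, together with the linearized flows, subconverge to an orbit $\gamma$ of $\mu_\delta(\tilde h)$ in $\kappa$ with period at most $1$.

For the first assertion take $\tilde h=h$. If $X$ has no neutral orbit in $\kappa$ of period at most $1$, then $\gamma$ is a positive orbit of $X$ by Corollary \ref{cor:cutoff}.

For the second, write $d=2m+1$, suppose that the conclusion fails, and take $\tilde h$ from Lemma \ref{lem:twist}. By (i) and Corollary \ref{cor:cutoff}, $\gamma$ is a positive orbit of $\tilde X$, and the two flows agree near it. Passing to the limit in \eqref{eq:CZ} shows that $\Delta(v)\in[m,m+1]$ for all $v$. This contradicts (ii).\qed

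\section{Prequantizations of starshaped domains}

\subsection{Geometric set-up}

Let $W$ be the cotangent bundle of the $(n+1)$-torus. Choose a positively transverse knot in $Y$ representing a primitive element of $\pi_1(W)=\Z^{n+1}$, and let $\kappa$ be its saturated class. The knot has a neighborhood contactomorphic to some $\T(1/j)$, $j\in\mathbb{N}$. As observed in \cite{EKP}, all of $\R/\Z\times\C^n$ embeds in this neighborhood. Indeed, the map:
\[
(\theta,z)\mapsto\big(\theta,e^{-2\pi ij\theta}z/\sqrt{1+jr}\big)
\]
pulls back $d\theta+\lambda$ to $(d\theta+\lambda)/(1+jr)$. So, given any $\bar a>1$, we may assume that $\T(\bar a)\subset Y$ and that $\alpha=d\theta+\lambda$ there. A loop in $\T(\bar a)$ lies in $\kappa$ if and only if it has degree one.

For $a<\bar a$ let $u_{c,a}=c(1-r/a)^+$, extended by zero to $Y$. The functions $M_{c,a,\delta}=\mu_\delta(u_{c,a})$ are smooth, positive, and non-decreasing in each parameter.

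\begin{lemma}\label{lem:model}
There is $\delta_0>0$ such that, for $c>1$, $1<a<\bar a$ and $\delta<\delta_0$, the only orbit of $M_{c,a,\delta}$ in $\kappa$ with period at most $1$ is the core $z=0$. It has period $1/c$, is non-degenerate, and has a fixed index $d\equiv n\bmod2$.
\end{lemma}

\begin{proof}
Where $\mu_\delta'(u_{c,a})=0$, the vector field is $(\delta/2)R$, which has no such orbit for small $\delta$. On the complementary invariant set, $M_{c,a,\delta}=f(r)$ with $f'<0$, and:
\[
\dot\theta=f-rf',\qquad \dot z=2\pi if'z.
\]
The inequality $\mu_\delta\ge x\mu_\delta'$ gives $f-rf'\ge a\abs{f'}$. So while $\theta$ makes one turn, $z$ makes a number of turns in $[-1/a,0)$, and only the core closes up. Along the core the linearized flow makes $-1/a$ turns in each coordinate. Its index is therefore $-n$ in the product trivialization, and changing the trivialization adds an even constant.
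\end{proof}

By Lemma \ref{lem:stable} and (E2), each $E_*(M_{c,a,\delta})$ is a copy of $\Q$ in degree $d$, and all continuation maps between them are isomorphisms. The functions $M_{c',a',\delta}$ with $c'\downarrow c$, $a'\downarrow a$, $\delta\downarrow0$ are cofinal above $u_{c,a}$. Hence:
\begin{equation}\label{eq:model}
\Q\simeq E_d(u_{c,a})\xrightarrow{\ \simeq\ }E_d(u_{c_1,a_1})\qquad\text{for }1<c\le c_1,\quad 1\le a\le a_1<\bar a.
\end{equation}
The same argument applies to $HF$, using (F2). A single simple non-degenerate orbit contributes $H^*(S^1;\Z/2)$, by \cite{CFHW}. Taking $a=1$ and letting $c\to\infty$, we obtain $Q(\T(1);\kappa)\simeq\Z/2\oplus\Z/2$.

\subsection{Proof of Theorem \ref{thm:existence}}

Multiplying $h$ by a constant, we may assume that $h>1-r/a$ on $\T(a)$ for some $a>1$. Then $h>u_{c,a}$ on $\T(a)$ for some $c>1$.

Let $\chi$ be a cut-off function equal to $1$ near the closure of $\set{h>0}$ and supported in the interior of some $\T(a_1)$. Replace $h$ by $\chi h-(1-\chi)$. This creates no positive or neutral orbits, and $h$ now extends by $-1$ to $Y$, for $\bar a>a_1$.

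Take $h_1=u_{c_1,a_1}$ with $c_1$ large, and take a continuous $h_0<h$ with $h_0^+=u_{c,a}$. By \eqref{eq:model}, Theorem \ref{thm:three} applies, and $d$ is odd if $n=1$. This proves (a) and the first assertion of (b), with the bound on the period. Since $h_0<h-t<h_1$ for small $t>0$, the second assertion of (b) follows from Proposition \ref{prop:generic}.\qed

\subsection{Proof of Theorem \ref{thm:counter}(a)}

Take:
\[
h=(1-r)\exp\big(\mathrm{Re}(e^{2\pi i\theta}z_1)\big),
\]
which is adapted to $\T(1)$. On $\set{r<1}$ put $w=e^{2\pi i\theta}z/\sqrt{1-r}$, so that $\alpha/(1-r)=d\theta+\lambda(w)$. With respect to this form, the Hamiltonian of $X$ is:
\[
G(w)=\exp\big(\mathrm{Re}\,w_1/\sqrt{1+\pi\abs{w}^2}\big).
\]
It does not depend on $\theta$, so $X$ projects to the Hamiltonian vector field of $G$ on $\C^n$. The partial derivative of $G$ with respect to $\mathrm{Re}\,w_1$ is positive everywhere. Hence $\mathrm{Im}\,w_1$ is strictly monotone along every trajectory in $\set{h>0}$.\qed

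\subsection{A saddle with no critical point}

From now on $n\ge2$, and we write $w=(w_1,w')\in\C\times\C^{n-1}$.

\begin{lemma}\label{lem:saddle}
There are a smooth function $F:\C^n\to\R$ and a constant $L$ such that:
\begin{enumerate}[label=(\roman*)]
\item $F$ has no critical points;
\item $F=-\abs{w_1}^2+\abs{w'}^2$ wherever $\abs{w_1}^2\ge L(1+\abs{w'}^2)$;
\item $F=F_2+F_0$ outside a compact set, where $F_j$ is smooth on $\C^n\setminus0$ and positively homogeneous of degree $j$, and $F_2(0,w')=\abs{w'}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $w_j=x_j+iy_j$, use the linear coordinates $s=x_2+x_1$, $t=x_2-x_1$ and $v=(y_1,y_2,w_3,\dots,w_n)$. Then:
\[
-\abs{w_1}^2+\abs{w'}^2=st+q(v),
\]
where $q$ is a quadratic form with $\abs{\nabla q}=2\abs{v}$.

Let $\ell(s)$ be smooth and non-decreasing, equal to $1$ for $s\le0$ and to $s$ for $s\ge2$. Then $\phi=s\ell(s)$ and $\psi=t/\ell(s)$ are global coordinates on the $(s,t)$-plane, and $st=\phi\psi$. Put $m(\phi)=\mu_2(\phi+2)-1$. This function vanishes for $\phi\le-2$, equals $\phi+1$ for $\phi\ge0$, and satisfies:
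\[
0\le m'\le1,\qquad m\ge\phi+1,\qquad 0\le m\le3\ell^2.
\]
Choose $\beta:\R\to[0,1]$ supported in $[-1/2,1/2]$ and equal to $1$ only at $0$. Choose $\chi:\R\to[0,1]$ supported in $[-1,1]$ and equal to $1$ near $0$. For $B>\max\abs{\chi'}\cdot 3/2$, define:
\[
F=\phi\psi+q(v)-\psi\,\beta(\psi)\,m(\phi)\,\chi\big(\abs{v}^2/(B\ell^2)\big).
\]

The $v$-gradient of the last term has norm at most $3\max\abs{\chi'}\abs{v}/B$, which is less than $2\abs{v}$ if $v\ne0$. So any critical point has $v=0$, where $F=\psi(\phi-m(\phi)\beta(\psi))$. There:
\[
\bd_\phi F=\psi(1-m'\beta)\ne0\ \text{ if }\psi\ne0,\qquad \bd_\psi F=\phi-m(\phi)\le-1\ \text{ if }\psi=0.
\]
This proves (i).

The last term of $F$ has bounded support in $\set{s\le2}$. For $s\ge2$ it equals:
\[
-(s^2+1)\,(t/s)\,\beta(t/s)\,\chi\big(\abs{v}^2/(Bs^2)\big),
\]
and is supported in the cone $\abs{t}\le s/2$, $\abs{v}^2\le Bs^2$. On this cone $x_1,x_2\ge s/4$, and $\abs{w}$ is at most a constant times $s$. This gives (ii) and (iii).
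\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}(b)}

We build a Hamiltonian on $\C^n$ with no $1$-periodic orbits, and then realize its suspension as the positive part of a contact vector field.

\subsubsection{The Hamiltonian}

Fix $0<\nu<1/(2a)$, and put $r_1=\pi\abs{w_1}^2$ and $D=\nu(1+\pi\abs{w'}^2)$. Replace $F(w_1,w')$ by $F(\Lambda w_1,w')$ for a large constant $\Lambda$. Properties (i) and (iii) persist, and now:
\[
F=-\Lambda^2\abs{w_1}^2+\abs{w'}^2\quad\text{on }\set{r_1\ge D/2}.
\]
Let:
\[
\Theta(r_1,D)=(1-\nu)\big(\mu_D(r_1-D)-D/2\big).
\]
This function is homogeneous of degree one, vanishes for $r_1\le D$, and is linear for $r_1\ge2D$. So it is smooth with bounded first derivatives on the closed quadrant minus the origin. Moreover:
\begin{equation}\label{eq:Theta}
0\le\bd_{r_1}\Theta\le1-\nu,\qquad \nu r_1\le r_1-\Theta\le\nu r_1+3D/2.
\end{equation}
For a small $\epsilon>0$ and a constant $C$, define:
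\[
H=C-\Theta(r_1,D)+\epsilon F.
\]

We claim that $H$ has no $1$-periodic orbits, not even constant ones. On $\set{r_1>D/2}$ it depends only on $r_1$ and $\abs{w'}^2$, which are therefore conserved. So $\set{r_1\ge D}$ and its complement are invariant.

In $\set{r_1\ge D}$, the coordinate $w_1\ne0$ makes $\bd_{r_1}\Theta+\epsilon\Lambda^2/\pi$ turns per unit time. This number lies in $(0,1)$ if $\epsilon\Lambda^2<\pi\nu$, so no orbit there is $1$-periodic.

In the complement, $H=C+\epsilon F$. By (iii) the Hessian of $F$ is bounded, so for small $\epsilon$ the Hamiltonian vector field of $\epsilon F$ has Lipschitz constant $c<1$. Along a $1$-periodic orbit $\dot w$ has mean zero, so, as in \cite{Yor}:
\[
\max\abs{\dot w}\le\max\abs{\ddot w}\le c\max\abs{\dot w}.
\]
The orbit is thus constant, which contradicts (i). The claim follows.

\subsubsection{The domain}

Put $G=H+r_1$. For $\zeta\in\C^n$ and $x>0$, let:
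\begin{align*}
\hat G(\zeta,x)&=xG(\zeta/\sqrt x)\\
&=Cx+\pi\abs{\zeta_1}^2-\Theta\big(\pi\abs{\zeta_1}^2,\nu(x+\pi\abs{\zeta'}^2)\big)+\epsilon xF(\zeta/\sqrt x).
\end{align*}
By (iii), $xF(\zeta/\sqrt x)=F_2(\zeta)+xF_0(\zeta)$ when $\abs{\zeta}^2/x$ is large. So $\hat G$ extends continuously to $x=0$, and the extension is smooth away from $(0,0)$. The function $G_2=\hat G(-,0)$ is homogeneous of degree two, and \eqref{eq:Theta} gives:
\[
\nu\pi\abs{\zeta_1}^2+\epsilon F_2\le G_2\le\tfrac32\nu\pi\abs{\zeta}^2+\epsilon F_2.
\]
Since $F_2(0,\zeta')=\abs{\zeta'}^2$, for small $\epsilon$ we have $0<G_2\le2\nu\pi\abs{\zeta}^2$ when $\zeta\ne0$. Thus $U=\set{G_2\le1}$ is a smooth compact starshaped domain, and its interior contains $\set{\pi\abs{\zeta}^2\le a}$.

By (iii) again, $\bd_x\hat G-C$ is bounded. Fix $C$ so that $\bd_x\hat G\ge1$; in particular $G=\hat G(-,1)>0$. The equation:
\[
\hat G(\zeta,h_*(\zeta))=1
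\]
then defines a smooth function $h_*\ge0$ on $U$. It vanishes exactly on $\bd U$, and $dh_*=-dG_2/\bd_x\hat G\ne0$ there. Extend $h_*$ smoothly by negative values, and set:
\[
h(\theta,z)=h_*(\zeta),\qquad \zeta=(e^{2\pi i\theta}z_1,z').
\]
The vector field $X$ generated by $h$ is adapted to a domain with the required properties.

\subsubsection{The orbits}

On $\set{h>0}$ put $w=\zeta/\sqrt h$, so that $G(w)=1/h$. The map $(\theta,z)\mapsto(\theta,w)$ is a diffeomorphism onto $\R/\Z\times\C^n$, with inverse given by $\zeta=w/\sqrt{G(w)}$. Since $\lambda(\zeta)=\lambda(z)+\pi\abs{z_1}^2d\theta$, we have:
\[
\frac{\alpha}{h}=\big(G(w)-\pi\abs{w_1}^2\big)d\theta+\lambda(w)=H\,d\theta+\lambda(w).
\]
On $\set{h>0}$, $X$ is the Reeb field of this form. It therefore spans the kernel of $dH\wedge d\theta+d\lambda$. This kernel is also spanned by $\bd_\theta+Z$, where $Z$ is the Hamiltonian vector field defined by $d\lambda(Z,-)=dH$. A positive orbit of degree one would give a $1$-periodic orbit of $Z$, and we have shown that there is none.\qed

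\end{document}
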